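\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\cat}{cat}

\begin{document}

\title[Bifurcation in spatial central force problems]{A finite-dimensional proof of bifurcation from periodic solutions of spatial central force problems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider a central force problem in $\R^3$, classical or relativistic, under a small electromagnetic perturbation. Boscaggin, Feltrin and Papini proved that a non-circular periodic solution which is non-degenerate in its own plane gives rise to five perturbed solutions of the same period, and they obtained a companion result at fixed energy. We give one short proof of both theorems, with no additional hypothesis. A reflection reduces the spatial non-degeneracy to a dimension count. The solutions are then found as critical points of a function on $SO(3)\times\mathbb{T}^1$, built with the implicit function theorem in $\R^6$ or $\R^7$. Neither loop spaces nor action-angle coordinates are needed.
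\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

A particle moving in a central field with potential $V$ obeys the equation
\begin{equation}\label{eq-0}
\frac{\dd}{\dd t}\bigl(\varphi(\dot x)\bigr)=V'(|x|)\frac{x}{|x|},\qquad x\in\R^d\setminus\{0\},
\end{equation}
where $\varphi(v)=mv$ in Newtonian mechanics and $\varphi(v)=mv/\sqrt{1-|v|^2/c^2}$ in special relativity. Rotations and shifts of time organize its periodic solutions into manifolds. One asks how many periodic solutions remain near such a manifold after a small perturbation, when either the period or the energy is prescribed.

For circular solutions, this was studied by Ambrosetti and Coti Zelati \cite{AC} and by Ambrosetti and Bessi \cite{AB} in the Newtonian case, and by Boscaggin, Feltrin and Papini \cite{BFP25} for the relativistic Kepler problem. Non-circular solutions in the plane were treated by Boscaggin, Dambrosio and Feltrin, at fixed period in \cite{BDF21,BDF24} and at fixed energy in \cite{BDF24b,BDF23}. These papers verify the relevant non-degeneracy conditions for several models, including the relativistic Kepler problem.

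Non-circular solutions in space are the subject of \cite{BFP}, where Boscaggin, Feltrin and Papini consider
\begin{equation}\label{eq-main}
\frac{\dd}{\dd t}\bigl(\varphi(\dot x)\bigr)=V'(|x|)\frac{x}{|x|}+E_\varepsilon(t,x)+\dot x\wedge B_\varepsilon(t,x),\qquad x\in\R^3\setminus\{0\}.
\end{equation}
We work under their hypotheses, except that the dependence on $\varepsilon$ need only be continuous.
\begin{itemize}
\item[$(H_1)$] $\varphi(0)=0$ and $\varphi(v)=f(|v|)v/|v|$ for $0<|v|<a$. Here $a,b\in(0,+\infty]$, and $f\colon[0,a)\to[0,b)$ is a homeomorphism which is $\mathcal{C}^1$ with $f'>0$ on $(0,a)$.
\item[$(H_2)$] $V\in\mathcal{C}^2((0,+\infty))$.
\item[$(H_3)$] $E_\varepsilon=\nabla_xU_\varepsilon-\partial_tA_\varepsilon$ and $B_\varepsilon=\operatorname{curl}_xA_\varepsilon$, where the potentials $U_\varepsilon$ and $A_\varepsilon$ are $T$-periodic in $t$ and vanish for $\varepsilon=0$. The potentials, their first and second derivatives in $x$, and $\partial_tA_\varepsilon$ are continuous in $(\varepsilon,t,x)$.
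\end{itemize}
The energy of a solution is
\begin{equation*}
\mathcal{E}_\varepsilon=G(|\varphi(\dot x)|)-V(|x|)-U_\varepsilon(t,x),\qquad G(s)=\int_0^sf^{-1}(\xi)\,\dd\xi.
\end{equation*}

Fix a $T$-periodic solution $x^*$ of \eqref{eq-0}, with $d=3$, which is neither circular nor rectilinear. It is planar, and we choose the axes so that it lies in $\{x_3=0\}$. Its time shifts and its rotations within this plane form a two-torus $\mathcal{M}_2$. Its time shifts and its images under $O(3)$ form a larger manifold $\mathcal{M}_3$. The main results of \cite{BFP}, stated precisely as Theorems~\ref{th-period} and~\ref{th-energy} below, say the following.
\begin{quote}
\textit{Non-degeneracy of $\mathcal{M}_2$ in the plane suffices for \eqref{eq-main} to have periodic solutions near $\mathcal{M}_3$: five if the period is prescribed, one if the energy is.}
\end{quote}

The proof in \cite{BFP} applies the perturbation theorem of Ambrosetti, Coti Zelati and Ekeland \cite{ACE} to two action functionals on $H^{1/2}$-loops. This requires a Fredholm analysis, a truncation of the Hamiltonian, and uniform estimates to remove the truncation. The non-degeneracy of $\mathcal{M}_3$ is checked in the partial action-angle coordinates of Mishchenko and Fomenko, and its category is computed with a theorem of Singhof and Montejano. As noted in \cite{BFP}, at fixed energy and for $\mathcal{C}^\infty$ data the analytic part can be replaced by a theorem of Weinstein \cite{We78}, whose proof is also infinite-dimensional. We know of no other proof.

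Our argument stays in phase space and rests on three observations.
\begin{enumerate}
\item A moving frame identifies $\mathcal{M}_3$ with $SO(3)\times\mathbb{T}^1$, and one cup product shows that its category is at least five.
\item The reflection in the plane of $x^*$ splits the linearized problem into the planar one and a block of size two. The kernel thus has dimension at most $2+2=\dim\mathcal{M}_3$, whatever the second block is.
\item Both periodic problems take the form $\Phi_\varepsilon=0$, where $\dd S_\varepsilon=\langle\Phi_\varepsilon,\dd\Theta_\varepsilon\rangle$ for an explicit function $S_\varepsilon$ and an explicit map $\Theta_\varepsilon$. Once the normal components of $\Phi_\varepsilon$ have been made to vanish, the tangential ones vanish at the critical points of the restricted $S_\varepsilon$.
\end{enumerate}

The ideas behind these steps are classical. The function $S_\varepsilon$ is a generating function in the sense of Jacobi and Poincar\'e. The reduction to critical points on a periodic manifold goes back to Weinstein \cite{We71,We73}; see also Moser \cite{Mo}. Lemma~\ref{lem-abstract} is a Euclidean $\mathcal{C}^1$ version of that principle, with a Lyapunov--Schmidt step like the one in \cite{ACE}. The splitting into planar and vertical variations is familiar in celestial mechanics, see H\'enon \cite{He} and \cite[Section~4.2]{Ay}. Frames built from position and momentum already appear in \cite{BFP25,BFP}. Our contribution is to combine these ideas into a complete short proof.

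Section~\ref{sec-2} passes to Hamiltonian form and Section~\ref{sec-3} describes $\mathcal{M}_3$. Section~\ref{sec-4} introduces $S_\varepsilon$ and carries out the dimension count. The theorems are proved in Section~\ref{sec-5}.

\medskip

A solution is \textit{circular} if $|x|$ is constant and \textit{rectilinear} if $x/|x|$ is constant. Statements of \cite{BFP} are numbered as in its arXiv version, and none of them is used in our proofs. For a compact $\mathcal{C}^2$ manifold $N$ without boundary, $\cat(N)$ is the least number of closed sets, each contractible in $N$, that cover $N$. Besides calculus and the basic theory of ordinary differential equations, we use two standard facts of Lusternik--Schnirelmann theory.
\begin{itemize}
\item[(LS1)] Every $\mathcal{C}^1$ function on $N$ has at least $\cat(N)$ critical points (see \cite{Sz}).
\item[(LS2)] If some cup product of $k$ classes of positive degree in $H^*(N;\mathbb{Z}_2)$ is non-zero, then $\cat(N)\geq k+1$ (see \cite[Chapter~1]{CLOT}, where the category is normalized to be one less).
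\end{itemize}

\section{Hamiltonian formulation}\label{sec-2}

Write $z=(x,p)\in\R^6$. On the region where $x\neq0$ and $0<|p-A_\varepsilon(t,x)|<b$, let
\begin{equation*}
\mathcal{H}_\varepsilon(t,x,p)=G(|p-A_\varepsilon(t,x)|)-V(|x|)-U_\varepsilon(t,x).
\end{equation*}
Hamilton's equations $\dot x=\nabla_p\mathcal{H}_\varepsilon$, $\dot p=-\nabla_x\mathcal{H}_\varepsilon$ read
\begin{equation}\label{eq-HS}
\dot x=\varphi^{-1}(p-A_\varepsilon),\qquad
\dot p=V'(|x|)\frac{x}{|x|}+\nabla_xU_\varepsilon+(D_xA_\varepsilon)^\top\dot x .
\end{equation}
Since $(D_xA_\varepsilon)^\top v-(D_xA_\varepsilon)v=v\wedge B_\varepsilon$, the component $x$ of a solution of \eqref{eq-HS} solves \eqref{eq-main}, and its energy is the value of $\mathcal{H}_\varepsilon$. Moreover $p=\varphi(\dot x)+A_\varepsilon$, so distinct solutions of \eqref{eq-HS} give distinct solutions of \eqref{eq-main}.

Let $Z_\varepsilon(t,z)=(X,P)$ be the solution of \eqref{eq-HS} with $Z_\varepsilon(0,z)=z$. The vector field in \eqref{eq-HS} and its differential in $z$ are continuous in $(\varepsilon,t,z)$. Hence $Z_\varepsilon(t,z)$ is defined on an open set of triples $(\varepsilon,t,z)$, on which $Z_\varepsilon$, $\partial_tZ_\varepsilon$, $D_zZ_\varepsilon$ and $\partial_tD_zZ_\varepsilon=D_z\partial_tZ_\varepsilon$ are continuous.

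The group $O(3)$ acts by $M(x,p)=(Mx,Mp)$. This action preserves $\mathcal{H}_0$ and commutes with the unperturbed flow $Z_0$.

\section{The manifold of non-circular periodic solutions}\label{sec-3}

Put $z^*=(x^*,p^*)$, with $p^*=\varphi(\dot x^*)$. Identifying solutions with their initial values, we have
\begin{equation*}
\mathcal{M}_3=\{Mz^*(\theta)\colon M\in O(3),\ \theta\in\R\}\subset\R^6 .
\end{equation*}
The reflection $\rho=\operatorname{diag}(1,1,-1)$ fixes every $z^*(\theta)$, so it is enough to take $M\in SO(3)$. Taking only rotations about the $x_3$-axis gives $\mathcal{M}_2\subset\{x_3=p_3=0\}=\R^4$.

\begin{proposition}\label{prop-top}
The set $\mathcal{M}_3$ is a $\mathcal{C}^2$ submanifold of $\R^6$ diffeomorphic to $SO(3)\times\mathbb{T}^1$. In particular, $\dim\mathcal{M}_3=4$ and $\cat(\mathcal{M}_3)\geq5$.
\end{proposition}

\begin{proof}
The angular momentum $x^*\wedge p^*$ is constant. Its length $\ell$ is positive, because $x^*$ is not rectilinear. With $e_1,e_2,e_3$ the standard basis of $\R^3$, the map
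\begin{equation*}
(M,r,q)\mapsto M\Bigl(re_1,\ qe_1+\frac{\ell}{r}e_2\Bigr)
\end{equation*}
is a smooth diffeomorphism of $SO(3)\times(0,+\infty)\times\R$ onto the hypersurface $\{|x\wedge p|=\ell\}$. Indeed, its inverse is determined by
\begin{equation*}
r=|x|,\qquad q=\frac{\langle x,p\rangle}{|x|},\qquad Me_1=\frac{x}{|x|},\qquad Me_3=\frac{x\wedge p}{\ell}.
\end{equation*}
In these coordinates rotations act by left multiplication on $M$ alone. Therefore $\mathcal{M}_3=SO(3)\times\Gamma$, where $\Gamma$ is the curve traced by $(r,q)$ along $z^*$. By \eqref{eq-HS} with $\varepsilon=0$,
\begin{equation*}
\dot r=\gamma q,\qquad \dot q=V'(r)+\gamma\frac{\ell^2}{r^3},\qquad\text{where }\ \gamma=\frac{f^{-1}(|p|)}{|p|},\quad |p|^2=q^2+\frac{\ell^2}{r^2}.
\end{equation*}
Thus $\Gamma$ is a periodic orbit of an autonomous $\mathcal{C}^1$ system. It is not an equilibrium, because $x^*$ is not circular, so it is an embedded circle of class $\mathcal{C}^2$.

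Finally, $SO(3)\cong\R P^3$ gives $H^*(\mathcal{M}_3;\mathbb{Z}_2)=\mathbb{Z}_2[\alpha,\beta]/(\alpha^4,\beta^2)$, with $\alpha,\beta$ of degree one. Since $\alpha^3\beta\neq0$, (LS2) yields $\cat(\mathcal{M}_3)\geq5$.
\end{proof}

\section{Generating function and non-degeneracy}\label{sec-4}

We now write each periodic problem as an equation $\Phi_\varepsilon=0$ in a Euclidean space, and bound the kernel of $D\Phi_0$.

\subsection{The action of an orbit segment}\label{sec-4.1}

Let $h=\mathcal{H}_0(z^*)$ be the energy of $x^*$. For $z=(x,p)$ and $(X(t),P(t))=Z_\varepsilon(t,z)$, define
\begin{equation*}
S_\varepsilon(z,\tau)=\int_0^\tau\bigl(\langle P,\dot X\rangle-\mathcal{H}_\varepsilon(t,X,P)+h\bigr)\,\dd t-\langle P(\tau),X(\tau)-x\rangle .
\end{equation*}
By Section~\ref{sec-2}, for small $\varepsilon$ this is a $\mathcal{C}^1$ function on a fixed neighborhood of the compact set $\mathcal{M}_3\times\{T\}$.

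\begin{lemma}\label{lem-action}
Regarding $(X,P)=Z_\varepsilon(\tau,z)$ as a function of $(z,\tau)$, we have
\begin{equation*}
\dd S_\varepsilon=\langle P-p,\dd x\rangle+\langle x-X,\dd P\rangle+\bigl(h-\mathcal{H}_\varepsilon(\tau,X,P)\bigr)\,\dd\tau .
\end{equation*}
\end{lemma}

\begin{proof}
Let a prime denote the derivative with respect to one component of $z$. By Hamilton's equations,
\begin{equation*}
\bigl(\langle P,\dot X\rangle-\mathcal{H}_\varepsilon(t,X,P)\bigr)'
=\langle P',\dot X\rangle+\langle P,\dot X'\rangle+\langle\dot P,X'\rangle-\langle\dot X,P'\rangle
=\frac{\dd}{\dd t}\langle P,X'\rangle .
\end{equation*}
The derivative of the integral with respect to $\tau$ is the integrand at $t=\tau$. Hence the differential of the integral in $(z,\tau)$ is $\langle P,\dd X\rangle-\langle p,\dd x\rangle+(h-\mathcal{H}_\varepsilon)\,\dd\tau$. Subtracting $\dd\langle P,X-x\rangle$ gives the formula.
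\end{proof}

For the \textit{fixed-period problem} we freeze $\tau=T$, take $u=z\in\R^6$ as the unknown, and set
\begin{equation*}
N=\mathcal{M}_3,\qquad\Phi_\varepsilon(u)=(P-p,\ x-X),\qquad\Theta_\varepsilon(u)=(x,P).
\end{equation*}
For the \textit{fixed-energy problem} the potentials are independent of $t$, so that $\mathcal{H}_\varepsilon(X,P)=\mathcal{H}_\varepsilon(z)$. We take $u=(z,\tau)\in\R^7$ and set
\begin{equation*}
N=\mathcal{M}_3\times\{T\},\qquad\Phi_\varepsilon(u)=\bigl(P-p,\ x-X,\ h-\mathcal{H}_\varepsilon(z)\bigr),\qquad\Theta_\varepsilon(u)=(x,P,\tau).
\end{equation*}
The zeros of $\Phi_\varepsilon$ correspond to $T$-periodic solutions of \eqref{eq-HS} in the first case, and to $\tau$-periodic solutions of energy $h$ in the second. In both cases, Lemma~\ref{lem-action} and the $T$-periodicity of the solutions in $\mathcal{M}_3$ give
\begin{equation}\label{eq-structure}
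\dd S_\varepsilon=\langle\Phi_\varepsilon,\dd\Theta_\varepsilon\rangle,\qquad\text{and}\qquad\Phi_0(u)=0,\quad\Theta_0(u)=u\quad\text{for }u\in N.
\end{equation}

\subsection{From planar to spatial non-degeneracy}\label{sec-4.2}

We use the definition of \cite[Propositions~4.1$(i)$ and~4.2$(i)$]{BFP}. For $z\in\mathcal{M}_2$, let $Q_z\colon\R^4\to\R^4$ be the differential at $z$ of the time-$T$ map of the unperturbed planar system, and let $\dot z\neq0$ be the value of the vector field at $z$. The torus $\mathcal{M}_2$ is \textit{non-degenerate for the fixed-period problem} if
\begin{equation*}
\dim\ker(\mathrm{Id}-Q_z)=2\qquad\text{for all }z\in\mathcal{M}_2,
\end{equation*}
and \textit{non-degenerate for the fixed-energy problem} if
\begin{equation*}
\dim\{y\in\R^4\colon\langle\nabla\mathcal{H}_0(z),y\rangle=0,\ y-Q_zy\in\R\dot z\}=2\qquad\text{for all }z\in\mathcal{M}_2 .
\end{equation*}

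Each condition says that, at the points of $N$ with $z\in\mathcal{M}_2$, the restriction of the corresponding $D\Phi_0$ to $\{x_3=p_3=0\}$ has a two-dimensional kernel. For the fixed period this is immediate. For the fixed energy, that kernel consists of the pairs $(y,s)\in\R^4\times\R$ with $\langle\nabla\mathcal{H}_0(z),y\rangle=0$ and $y-Q_zy=s\dot z$, and here $y$ determines $s$.

\begin{proposition}\label{prop-nondeg}
For either problem, if $\mathcal{M}_2$ is non-degenerate, then $\dim\ker D\Phi_0(u)\leq4$ for every $u\in N$.
\end{proposition}

\begin{proof}
Let $O(3)$ act trivially on the seventh coordinate, when there is one. Then $\Phi_0(Mu)=M\Phi_0(u)$ for all $M\in O(3)$, so we may assume that the $z$-component of $u$ is some $z^*(\theta)$. Now $\rho u=u$, and hence $D\Phi_0(u)$ commutes with $\rho$. Its kernel is therefore the direct sum of its intersections with the two eigenspaces of $\rho$. The eigenspace for $+1$ is $\{x_3=p_3=0\}$, which meets the kernel in dimension two by hypothesis. The eigenspace for $-1$ is the $(x_3,p_3)$-plane, which itself has dimension two.
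\end{proof}

\begin{remark}\label{rem-KAM}
In applications, the hypothesis is checked in planar action-angle coordinates $(I,\phi)$, where $\mathcal{H}_0=\mathcal{K}_0(I)$ and $\mathcal{M}_2=\{I=I^*\}$. Write $\omega=\nabla\mathcal{K}_0(I^*)$ and $\Omega=\nabla^2\mathcal{K}_0(I^*)$. Then $Q_z(\xi,\eta)=(\xi,\eta+T\Omega\xi)$ and $\dot z=(0,\omega)$. In the planar kernel $\eta\in\R^2$ is free. The remaining equations are $\Omega\xi=0$ at fixed period, and $T\Omega\xi+s\omega=0$, $\langle\omega,\xi\rangle=0$ at fixed energy. The two notions of non-degeneracy are thus equivalent, respectively, to the familiar conditions
\begin{equation*}
\det\Omega\neq0\qquad\text{and}\qquad\det\begin{pmatrix}\Omega&\omega\\ \omega^\top&0\end{pmatrix}\neq0 .
\end{equation*}
This translation plays no role in the proofs.
\hfill$\lhd$
\end{remark}

\section{Statement and proof of the main results}\label{sec-5}

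It remains to show that \eqref{eq-structure} and the bound on the kernel force $\Phi_\varepsilon$ to have zeros.

\subsection{An abstract bifurcation lemma}\label{sec-5.1}

\begin{lemma}\label{lem-abstract}
Let $N\subset\R^n$ be a compact $\mathcal{C}^2$ submanifold without boundary, and let $W$ be an open neighborhood of $N$. For $\varepsilon$ near $0$, let $S_\varepsilon\in\mathcal{C}^1(W,\R)$ and $\Phi_\varepsilon,\Theta_\varepsilon\in\mathcal{C}^1(W,\R^n)$ satisfy \eqref{eq-structure}, with $\Phi_\varepsilon$, $\Theta_\varepsilon$, $D\Phi_\varepsilon$, $D\Theta_\varepsilon$ continuous in $(\varepsilon,u)$. Suppose that
\begin{equation*}
\dim\ker D\Phi_0(u)\leq\dim N\qquad\text{for all }u\in N .
\end{equation*}
Then, given $\delta>0$, for all sufficiently small $|\varepsilon|$ the map $\Phi_\varepsilon$ has at least $\cat(N)$ zeros at distance less than $\delta$ from $N$.
\end{lemma}

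\begin{proof}
Let $\Pi_u$ be the orthogonal projection of $\R^n$ onto $T_uN$. It is a $\mathcal{C}^1$ function of $u\in N$.

\smallskip
\noindent\textit{Step 1. The matrix $D\Phi_0(u)+\Pi_u$ is invertible for every $u\in N$.}
Put $L=D\Phi_0(u)$ and $C=D\Theta_0(u)$. By \eqref{eq-structure}, $Lv=0$ and $Cv=v$ for $v\in T_uN$. The dimension bound then gives $\ker L=T_uN$.

We have $\nabla S_0=(D\Theta_0)^\top\Phi_0$, where the first factor is continuous and the second is differentiable and vanishes at $u$. So $\nabla S_0$ is differentiable at $u$, with differential $C^\top L$. A second differential is symmetric at any point where it exists \cite[(8.12.2)]{Di}. Hence, for $y\in\R^n$ and $v\in T_uN$,
\begin{equation*}
\langle Ly,v\rangle=\langle Ly,Cv\rangle=\langle Lv,Cy\rangle=0 .
\end{equation*}
Thus $Ly$ and $\Pi_uy$ are orthogonal. If their sum vanishes, then $y\in\ker L=T_uN$ and $y=\Pi_uy=0$.

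\smallskip
\noindent\textit{Step 2. Making $\Phi_\varepsilon$ tangent to $N$.}
For $u\in N$, consider the equation
\begin{equation}\label{eq-aux}
\Phi_\varepsilon(w)+\Pi_u(w-u)=0
\end{equation}
in the unknown $w\in W$. For $\varepsilon=0$ it is solved by $w=u$, and there its differential in $w$ is invertible by Step~1. Apply the implicit function theorem, with $\varepsilon$ as a continuous parameter. Since $N$ is compact, for small $\varepsilon$ there is a unique solution $w_\varepsilon(u)$ in a ball about $u$ whose radius is independent of $u$ and $\varepsilon$. The map $w_\varepsilon\colon N\to W$ is $\mathcal{C}^1$, and both it and its differential are continuous in $(\varepsilon,u)$.

As $\varepsilon\to0$, the maps $w_\varepsilon$ and $\Theta_\varepsilon\circ w_\varepsilon$ therefore converge in $\mathcal{C}^1$ to the inclusion $N\hookrightarrow\R^n$. In particular, for small $\varepsilon$ the map $w_\varepsilon$ is an embedding, $|w_\varepsilon(u)-u|<\delta$ on $N$, and
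\begin{equation}\label{eq-positive}
\langle v,D(\Theta_\varepsilon\circ w_\varepsilon)(u)v\rangle\geq\tfrac12|v|^2\qquad\text{for all }u\in N,\ v\in T_uN .
\end{equation}

\smallskip
\noindent\textit{Step 3. Critical points give zeros.}
By (LS1), the $\mathcal{C}^1$ function $S_\varepsilon\circ w_\varepsilon$ has at least $\cat(N)$ critical points on $N$. Let $u$ be one of them and put $v=\Phi_\varepsilon(w_\varepsilon(u))$. By \eqref{eq-aux}, $v\in T_uN$. Differentiating in the direction $v$ and using \eqref{eq-structure} and \eqref{eq-positive}, we get
\begin{equation*}
0=\dd(S_\varepsilon\circ w_\varepsilon)(u)[v]=\langle v,D(\Theta_\varepsilon\circ w_\varepsilon)(u)v\rangle\geq\tfrac12|v|^2 .
\end{equation*}
So $w_\varepsilon(u)$ is a zero of $\Phi_\varepsilon$. These zeros are distinct, because $w_\varepsilon$ is injective.
\end{proof}

\subsection{The main results}\label{sec-5.2}

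Recall that $(H_1)$--$(H_3)$ are in force and that $x^*$ is a non-circular, non-rectilinear $T$-periodic solution of \eqref{eq-0} with energy $h$. The period $T$ need not be minimal. The following are Theorems~5.8 and~5.9 of \cite{BFP}.

\begin{theorem}\label{th-period}
Suppose that $\mathcal{M}_2$ is non-degenerate for the fixed-period problem, and let $\sigma>0$. There is $\varepsilon^*>0$ such that, whenever $|\varepsilon|<\varepsilon^*$, equation \eqref{eq-main} has five distinct $T$-periodic solutions $x_1,\dots,x_5$ satisfying
\begin{equation*}
|x_i(t)-M_ix^*(t-\theta_i)|<\sigma\qquad\text{for all }t\in[0,T],
\end{equation*}
with suitable $M_i\in SO(3)$ and $\theta_i\in\R$.
\end{theorem}

\begin{theorem}\label{th-energy}
Suppose that $U_\varepsilon$ and $A_\varepsilon$ are independent of $t$ and that $\mathcal{M}_2$ is non-degenerate for the fixed-energy problem, and let $\sigma>0$. There is $\varepsilon^*>0$ such that, whenever $|\varepsilon|<\varepsilon^*$, equation \eqref{eq-main} has a solution $x$ of energy $h$, with a period $\tau>0$, satisfying $|\tau-T|<\sigma$ and
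\begin{equation*}
|x(t)-Mx^*(t)|<\sigma\qquad\text{for all }t\in[0,\tau],
\end{equation*}
with a suitable $M\in SO(3)$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{th-period} and~\ref{th-energy}]
Every point of $\mathcal{M}_3$ has the form $Mz^*(-\theta)$ with $M\in SO(3)$ and $\theta\in[0,T]$. By compactness and continuous dependence, there is $\delta\in(0,\min\{\sigma,T\})$ such that, if $|\varepsilon|<\delta$ and $|z-Mz^*(-\theta)|<\delta$, then $Z_\varepsilon(\cdot,z)$ is defined on $[0,3T]$ and
\begin{equation}\label{eq-close}
|Z_\varepsilon(t,z)-Mz^*(t-\theta)|<\sigma\qquad\text{for all }t\in[0,3T].
\end{equation}
By \eqref{eq-structure} and Propositions~\ref{prop-top} and~\ref{prop-nondeg}, Lemma~\ref{lem-abstract} applies to either problem. For small $\varepsilon$ it provides five zeros of $\Phi_\varepsilon$ at distance less than $\delta$ from $N$.

At fixed period, these zeros are the initial values of five distinct $T$-periodic solutions satisfying \eqref{eq-close}. This proves Theorem~\ref{th-period}.

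At fixed energy, take one such zero $(z,\tau)$. Then $Z_\varepsilon(\cdot,z)$ is $\tau$-periodic, has energy $h$ and satisfies \eqref{eq-close}, while $|\tau-T|<\delta$. The system is autonomous, so $t\mapsto Z_\varepsilon(t+\theta,z)$ is a solution with the same period and energy. Since $\tau+\theta<3T$, it stays within $\sigma$ of $Mz^*(t)$ on $[0,\tau]$. This proves Theorem~\ref{th-energy}.
\end{proof}

\begin{remark}
The shape of $\mathcal{M}_3$ entered only through Propositions~\ref{prop-top} and~\ref{prop-nondeg}. Lemmas~\ref{lem-action} and~\ref{lem-abstract} apply equally to any compact non-degenerate $\mathcal{C}^2$ manifold $\mathcal{M}$ of non-rectilinear periodic solutions of \eqref{eq-0}. One takes $N=\mathcal{M}$ at fixed period, and $N$ equal to the graph of the period function over $\mathcal{M}$ at fixed energy. This also gives the general bifurcation results \cite[Theorems~5.1 and~5.2]{BFP}.
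\hfill$\lhd$
\end{remark}

\end{document}
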